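\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\DeclareMathOperator{\Prob}{Prob}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def \F {{\mathbb F}}
\def \P {{\mathbb P}}
\def \E {{\mathbb E}}
\def \R {{\mathcal R}}

\title[Points on smooth plane curves]
{An elementary proof of the binomial law for points on smooth plane curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\baselineskip 14pt

\section{Introduction}

This note gives a short proof of a theorem of Bucur, David, Feigon and Lal\'in \cite{bdfl}: the number of rational points on a random smooth plane curve of large degree over $\F_q$ asymptotically follows a binomial law. The proof counts roots of polynomials in one variable and applies B\'ezout's inequality once, to two plane curves. It also yields a smaller error term.

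Write $p$ for the characteristic of $\F_q$ and $S_d$ for the space of forms $F(X,Y,Z)$ of degree $d\geq 1$ over $\F_q$. The forms whose curve $C_F: F=0$ is smooth make up the subset $S_d^{\rm ns}$. Put
\[ N=q^2+q+1, \qquad \rho=\frac{q+1}{q^2+q+1}, \]
and let $X_1,\dots,X_N$ be independent random variables with $\Prob(X_i=1)=\rho$ and $\Prob(X_i=0)=1-\rho$.

\begin{theorem}[{\cite[Theorem 1.1]{bdfl}}]\label{thm1}
Fix $q$. For $0\leq t\leq N$,
\begin{multline*}
\frac{\#\{F\in S_d^{\rm ns};\ \#C_F(\F_q)=t\}}{\#S_d^{\rm ns}}
=\Prob(X_1+\dots+X_N=t)\\
\times\left(1+O\left(q^t\left(d^{-1/3}+(d-1)^2q^{-\min\left(\left\lfloor\frac dp\right\rfloor+1,\frac d3\right)}+dq^{-\left\lfloor\frac{d-1}{p}\right\rfloor-1}\right)\right)\right).
\end{multline*}
\end{theorem}

The theorem concerns a ratio, so it can be proved without counting the smooth curves. We take a square $\theta(x)$ that vanishes at all elements of $\overline{\F}_q$ of small degree, and we modify an affine equation $f(x,y)$ of the curve in two ways. Adding multiples of $\theta(x)\theta(y)/\bigl((x-\alpha)^2(y-\beta)^2\bigr)$ changes $f$ freely to first order at a rational point $(\alpha,\beta)$ and disturbs no other point of low degree. This shows that the binomial law is \emph{exact} for curves that are smooth at the points of low degree. Adding $\theta(x)(A(x)+yB(x))$ disturbs no point of low degree at all, and very few pairs $(A,B)$ produce a singularity elsewhere. This shows that almost all of those curves are smooth, whatever their set of rational points. The result is the following stronger statement.

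\begin{theorem}\label{thm2}
Let $d\geq 12q$, and let $T\subseteq\P^2(\F_q)$ have $t$ elements. Then
\[
\frac{\#\{F\in S_d^{\rm ns};\ C_F(\F_q)=T\}}{\#S_d^{\rm ns}}
=\rho^t(1-\rho)^{N-t}\left(1+O\left(\frac1d\right)\right),
\]
with an absolute implied constant.
\end{theorem}

\begin{remark}
It follows that the constant in Theorem \ref{thm1} is absolute for $d\geq 12q$. No absolute constant works for all pairs $(q,d)$. Indeed, fix $d\geq3$ and $t=0$, and let $q=p$ grow. The left side is eventually $0$ by the Weil bound, while the expression inside the $O$ tends to $d^{-1/3}$. Such a constant would therefore be at least $d^{1/3}$ for every $d$.
\end{remark}

The Gaussian limit was obtained in \cite{bdfl} for $d>q^{1+\varepsilon}$ by a separate computation of moments. Since Theorem \ref{thm2} is uniform in $q$, it gives this limit directly.

\begin{corollary}\label{cor}
Let $F$ be uniformly distributed in $S_d^{\rm ns}$. If $q\to\infty$ and $d\geq12q$, then $(\#C_F(\F_q)-(q+1))/\sqrt{q+1}$ converges in distribution to $N(0,1)$.
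\end{corollary}

\subsection*{Some related work}
The proof in \cite{bdfl} makes Poonen's closed point sieve \cite{p} effective and divides one asymptotic formula by another. Bucur and Kedlaya \cite{bk} extended that argument to complete intersections; for plane curves over a fixed field their error term is $O(d^{-1/2})$. Other versions of the sieve appear in \cite{kw, ew} and, recently, in \cite{os}.

Two ideas below are Poonen's. One is the division into points of low, medium and high degree. The other is to treat the last range by fixing the derivatives, applying B\'ezout's inequality, and then varying the terms that differentiation kills in characteristic $p$. Evaluating polynomials in a single coordinate of large degree also occurs in Lemma 2.5 of the 2002 preprint of \cite{p}. The polynomial in our Lemma \ref{low} is a first order analogue of one used by Homma to treat plane curves with no smoothness condition. His argument is given by Lercier, Ritzenthaler, Rovetta, Sijsling and Smith \cite[Section 3]{lrrss}, who comment that the smooth case appears to be out of reach of elementary methods.

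The simplification here comes from the perturbation $\theta(x)(A(x)+yB(x))$. The factor $\theta$ lets us sieve inside the set of curves with given behavior at the points of low degree. Every error is then relative from the start, so we need no zeta function, no estimate for the tail of an Euler product, and no lower bound for the density of smooth curves. The factor $A+yB$ turns singularity into a triangular system for polynomials in one variable. That system replaces both the interpolation lemmas for finite subschemes and the decomposition $g_0+g_1^px+g_2^py+h^p$ on which \cite{p, bdfl, bk} rely.

\section{The sieve}\label{sieve}

A form is \emph{singular} at $P\in\P^2(\overline{\F}_q)$ if it vanishes at $P$ together with its partial derivatives. Thus $S_d^{\rm ns}$ consists of the forms that are singular nowhere. Adding to $F$ a form singular at $P$ affects neither the vanishing nor the singularity of $F$ at $P$. We identify $F\in S_d$ with $f(x,y)=F(x,y,1)$. Singularity at $(a,b)=[a:b:1]$ then means that $f=f_x=f_y=0$ there. If $\deg f\leq d-2$, then $Z^2$ divides $F$, so $F$ is singular along the whole line $Z=0$.

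For $a\in\overline{\F}_q$, let $\deg a=[\F_q(a):\F_q]$. A polynomial over $\F_q$ of degree less than $\deg a$ is determined by its value at $a$. The number of $a$ with $\deg a\leq e$ is at most $q+\dots+q^e<2q^e$.

Assume that $d\geq12q$. Define the integer $r\geq1$ by $8q^r\leq d<8q^{r+1}$, and set
\[ \theta(x)=\prod_{\deg a\leq r}(x-a)^2\in\F_q[x], \qquad\text{so that}\quad \deg\theta<4q^r\leq \frac d2. \]
Call a point of $\P^2(\overline{\F}_q)$ \emph{low} if every ratio of two of its nonzero coordinates has degree at most $r$. This notion does not depend on the order of the coordinates. Rational points are low, and a low point $(a,b)$ satisfies $\theta(a)=\theta(b)=0$. For $T\subseteq\P^2(\F_q)$, put
\[ \R=\{F\in S_d;\ F\text{ is singular at no low point}\},\qquad \R_T=\{F\in\R;\ C_F(\F_q)=T\}. \]

\subsection{Points of low degree}

\begin{lemma}\label{low}
If $\#T=t$, then $\#\R_T=\rho^t(1-\rho)^{N-t}\,\#\R$.
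\end{lemma}

\begin{proof}
Let $Q$ be a rational point outside $T$. After permuting the coordinates we may write $Q=(\alpha,\beta)$. Put
\[ h=\frac{\theta(x)\,\theta(y)}{(x-\alpha)^2(y-\beta)^2},\qquad V=\{(c_0+c_1x+c_2y)h;\ c_0,c_1,c_2\in\F_q\}. \]
The elements of $V$ are singular at every low point other than $Q$. On $Z=0$ this holds because they have degree at most $d-2$. At a low point $(a,b)\neq Q$ it holds because $(x-a)^2$ or $(y-b)^2$ divides $h$.

Since $h(Q)\neq0$, the triple $(f,f_x,f_y)(Q)$ takes each value in $\F_q^3$ once as $f$ runs over a coset of $V$ in $S_d$. So a coset either misses both $\R_{T\cup\{Q\}}$ and $\R_T$, or contains $q^2-1$ elements of the first and $q^3-q^2$ of the second. Hence
\[ \#\R_{T\cup\{Q\}}=\frac{q^2-1}{q^3-q^2}\,\#\R_T=\frac{\rho}{1-\rho}\,\#\R_T. \]
The numbers $\#\R_T$ are therefore proportional to the weights $\rho^{\#T}(1-\rho)^{N-\#T}$, whose sum is $1$.
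\end{proof}

\subsection{Points of medium degree}

Let $m=\lfloor d/(4p)\rfloor$ and $n=pm$. Since $d\geq12p$, we have $m\geq3$ and $r<d/6<n\leq d/4$. For $i\leq2n$ and $j\leq n$, consider the space
\[ V_{i,j}=\{\theta(x)(A(x)+yB(x));\ A,B\in\F_q[x],\ \deg A<i,\ \deg B<j\}. \]
Its elements are multiples of $\theta(x)$ of degree at most $d-2$, so they are singular at every low point. Consequently \emph{each $\R_T$ is a union of cosets of $V_{i,j}$}, and we may estimate proportions in $\R_T$ one coset at a time.

Fix $f\in S_d$ and put $g=f/\theta(x)$. If $\deg a>r$, then $\theta(a)\neq0$. So the polynomial $f+\theta\cdot(A+yB)=\theta\cdot(g+A+yB)$ is singular at $(a,b)$ exactly when
\begin{equation}\label{system}
g_y+B=0,\qquad g_x+yB'+A'=0,\qquad g+yB+A=0
\end{equation}
at that point.

\begin{lemma}\label{medium}
At most $(32/d)\,\#\R_T$ elements of $\R_T$ are singular at some point $(a,b)$ with $r<\deg a\leq n$ and $\deg b\leq\deg a$.
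\end{lemma}

\begin{proof}
Fix such a point, let $e=\deg a$, and consider a coset $f+V_{2e,e}$. The first equation in \eqref{system} determines $B(a)$, and hence $B$. The other two then determine $A'(a)$ and $A(a)$. This determines $A$, because the difference of two solutions has degree less than $2e$ and a multiple root at each of the $e$ conjugates of $a$. So at most one of the $q^{3e}$ elements of the coset is singular at $(a,b)$.

For each $e$ there are at most $q^e\cdot2q^e$ points to consider. The total proportion is thus at most $\sum_{e>r}2q^{-e}\leq4q^{-r-1}<32/d$.
\end{proof}

\subsection{Points of high degree}

Call $(a,b)$ \emph{high} if $\deg a>n$. We use B\'ezout's inequality in the following form: two coprime polynomials in $\overline{\F}_q[x,y]$ of degrees at most $d_1$ and $d_2$ have at most $d_1d_2$ common zeros.

\begin{lemma}\label{high}
At most $3d^2q^{-m}\,\#\R_T$ elements of $\R_T$ are singular at some high point.
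\end{lemma}

\begin{proof}
Pick a uniformly random element of a coset $f+V_{n,n}$ by choosing first $B$, then $A'$, and then $A$. The kernel of $A\mapsto A'$ has basis $1,x^p,\dots,x^{p(m-1)}$. So the three stages offer $q^n$, $q^{n-m}$ and $q^m$ equally likely choices, and each of these numbers is at least $q^m$. Clearing denominators in the first two equations of \eqref{system} gives polynomials
\[ u=\theta\cdot(g_y+B),\qquad v=\theta^2\cdot(g_x+yB'+A') \]
of degrees at most $d$ and $2d$. We discard a few choices at each stage.

\emph{Choice of $B$.} At most one $B$ gives $u=0$. Fix any other. Let $u_0$ be the product of those irreducible factors of $u$ in $\overline{\F}_q[x,y]$ that vanish at some high point.

\emph{Choice of $A'$.} Select a high zero $(a,b)$ of each irreducible factor of $u_0$. If that factor divides $v$, then $v(a,b)=0$, which determines $A'(a)$ and hence $A'$. So at most $d$ choices of $A'$ give $u_0$ and $v$ a common factor. Fix any other.

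\emph{Choice of $A$.} The polynomials $u_0$ and $v$ are now fixed, and every high singular point is among their at most $2d^2$ common zeros. At a high common zero $(a,b)$, the third equation of \eqref{system} determines $A(a)$ and hence $A$. So at most $2d^2$ choices of $A$ produce a high singular point.

The probability of a high singular point is therefore at most $(1+d+2d^2)q^{-m}\leq3d^2q^{-m}$.
\end{proof}

\section{Number of points}

The quotients in both theorems are defined, because $S_d^{\rm ns}$ contains the standard example $X^d+Y^d+Z^d$ if $p\nmid d$, and $X^d+XY^{d-1}+YZ^{d-1}$ if $p\mid d$ (compare \cite[\S11.4.6]{ks}).

\begin{proof}[Proof of Theorem \ref{thm2}]
A form in $\R_T\setminus S_d^{\rm ns}$ is singular at a point that is not low. Among the ratios of nonzero coordinates of this point, let $a$ have the largest degree. In one of the six orderings of the coordinates the point is $[a:b:1]$, with $\deg a>r$ and $\deg b\leq\deg a$. Lemmas \ref{medium} and \ref{high} hold in every ordering, so
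\begin{equation}\label{squeeze}
(1-\delta)\,\#\R_T\leq\#\{F\in S_d^{\rm ns};\ C_F(\F_q)=T\}\leq\#\R_T,
\end{equation}
where $\delta=6(32/d+3d^2q^{-m})$. From $d<4q(m+1)$ and $m\geq3$ we get
\[ d^3q^{-m}\leq64(m+1)^3\,2^{3-m}=O(1), \]
so $\delta\leq c/d$ for an absolute constant $c$.

Summing \eqref{squeeze} over $T$ gives $(1-\delta)\,\#\R\leq\#S_d^{\rm ns}\leq\#\R$. If $d\geq2c$, then $\delta\leq1/2$, and the quotient in the theorem equals $(1+O(\delta))\,\#\R_T/\#\R$. Lemma \ref{low} now gives the result. The range $12q\leq d<2c$ contains only finitely many triples $(q,d,T)$, each with a positive main term, and we cover it by enlarging the absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $d\geq12q$, sum Theorem \ref{thm2} over the $\binom Nt$ sets $T$ of size $t$. This gives
\begin{equation}\label{binomial}
\frac{\#\{F\in S_d^{\rm ns};\ \#C_F(\F_q)=t\}}{\#S_d^{\rm ns}}
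=\Prob(X_1+\dots+X_N=t)\left(1+O\left(\frac1d\right)\right).
\end{equation}
For fixed $q$, the finitely many $d<12q$ are absorbed into the constant, since the main term is positive. Finally, $1/d\leq q^td^{-1/3}$.
\end{proof}

\section{Moments}

Let $d\geq12q$ and $W=(X_1+\dots+X_N-(q+1))/\sqrt{q+1}$. The error in \eqref{binomial} is relative and uniform in $t$ and $q$. So for every function $\phi:\mathbb R\to\mathbb R$,
\begin{equation}\label{average}
\frac1{\#S_d^{\rm ns}}\sum_{F\in S_d^{\rm ns}}\phi\left(\frac{\#C_F(\F_q)-(q+1)}{\sqrt{q+1}}\right)
=\E\,\phi(W)+O\left(\frac{\E\,|\phi(W)|}{d}\right),
\end{equation}
with an absolute constant. In particular, the $k$-th moment of the normalized point count is $\E(W^k)+O(\E(|W|^k)/d)$.

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\phi$ in \eqref{average} to be the indicator of a half-line. The distribution function of the normalized point count then differs from that of $W$ by $O(1/d)$, which tends to $0$. The sum $X_1+\dots+X_N$ has independent terms bounded by $1$, mean $q+1$, and variance $(q+1)(1-\rho)\sim q+1$. Hence $W\to N(0,1)$ as $q\to\infty$, by Lindeberg's central limit theorem \cite[Theorem 27.2]{bi}.
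\end{proof}

\end{document}
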